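\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\Wip}{\mathrm{A}_+^1}
\newcommand{\Ce}{\mathrm{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\labelenumi}{{\upshape\alph{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact rates in mean ergodic theorems]
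{Pseudospectra and exact rates in mean ergodic theorems
for operator semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Ces\`aro means of a bounded $C_0$-semigroup with generator $-A$ are known
to be $\rmO(g(1/t))$ on the range of $g(A)$, for every Bernstein function $g$.
We bound the actual rate from both sides by weighted suprema of $g$ over a
pseudospectrum of $A$. This gives the exact rate on every Banach space if $g$ is
special, and for every Bernstein function if the semigroup consists of Hilbert
space contractions. Counterexamples show that the latter result needs both the
Hilbert space and the contractivity. We also obtain necessary and sufficient
conditions for $g(1/t)$ to be optimal.
\end{abstract}

\maketitle

\section{Introduction}

The mean ergodic theorem asserts that the time averages of a bounded operator
semigroup on a reflexive space converge, but gives no speed. Butzer and Westphal
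\cite{BuWe71} showed that the error cannot be $\rmo(1/t)$ unless it vanishes,
and by Lin's theorem \cite{Lin74} the convergence is uniform only if the
generator has closed range. One therefore looks for subspaces on which a
prescribed rate holds. In discrete time, Derriennic and Lin \cite{DerLin01}
obtained polynomial rates for fractional coboundaries. A general theory based on
functional calculus was then built by Gomilko, Haase and Tomilov, for single
operators in \cite{GHT11} and for semigroups in \cite{GHT}. Later work includes
inverse theorems \cite{GoTo15}, rates for Ces\`aro bounded operators
\cite{AbGa25}, and spectral criteria for uniform polynomial rates on subspaces
in von Neumann's theorem \cite{KPT23}.

\medskip

Throughout, $-A$ generates a bounded $C_0$-semigroup $(T(s))_{s\ge0}$ on a
complex Banach space $X\ne\{0\}$, and
\[
M:=\sup_{s\ge0}\norm{T(s)},\qquad
\Ce_t(A)x:=\frac1t\int_0^tT(s)x\,\ud s\quad(t>0,\ x\in X).
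\]
Our starting point is the following result
\cite[Theorems 3.4 and 4.6, Proposition 4.2]{GHT}.

\begin{thm}[Gomilko, Haase, Tomilov]\label{t.ght}
Let $g\neq0$ be a Bernstein function.
\begin{enumerate}
\item $\norm{\Ce_t(A)g(A)x}\le 2eM\,g(1/t)\norm{x}$ for $x\in\dom(g(A))$ and $t>0$.
\item Suppose that $g$ is special, $tg(1/t)\to\infty$ as $t\to\infty$, and $0$
is an accumulation point of $\sigma(A)$. Then the rate $g(1/t)$ is
\emph{optimal}: for every decreasing function $\epsilon>0$ tending to $0$ there
is $y\in\ran(g(A))$ with
\[
\sup_{t\ge1}\frac{\norm{\Ce_t(A)y}}{\epsilon(t)g(1/t)}=\infty.
\]
\end{enumerate}
\end{thm}

By \cite[Remark 4.8]{GHT}, part b) holds for non-special $g$ if the spectrum
accumulates at $0$ within a proper subsector of the right halfplane. Note that
the rate in a) does not depend on $A$, while b) gives information only along
some sequence of times. Thus the theorem does not identify the true rate of a
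given semigroup on $\ran(g(A))$, which is
\[
E(t):=\sup_{s\ge t}\norm{g(A)\Ce_s(A)}\qquad(t>0).
\]
Indeed, a decreasing function is a rate for all vectors of $\ran(g(A))$ if and
only if it dominates $E$ (Proposition \ref{p.ubp}), and
$\norm{g(A)\Ce_t(A)}$ is comparable to $E(t)$ for most $t$
(Appendix \ref{s.app}).

The purpose of this paper is to compute $E$. The spectrum does not suffice for
this, since the operator $0$ and the Volterra operator have the same spectrum
and different rates. We replace it by the pseudospectrum
\[
\Sigma(A):=\sigma(A)\cup\bigl\{\lambda\in\C_+\setminus\sigma(A):
\re\lambda\,\norm{(\lambda-A)^{-1}}\ge2M\bigr\},
\]
which does not depend on $g$, and we put
\[
r_-(t):=\sup_{\lambda\in\Sigma(A)}\frac{\abs{g(\lambda)}}{1+t\abs\lambda},
\qquad
r_+(t):=\sup_{\lambda\in\Sigma(A)}\frac{g(\abs\lambda)}{1+t\abs\lambda}.
\]

\medskip

Our main results are the following. For every bounded semigroup, every Bernstein
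function and every $t>0$ we prove, with an absolute constant $K$, that
\begin{equation}\label{e.main}
\frac{1}{9M}\,r_-(t)\le E(t)\le KM^4\,r_+(t)
\end{equation}
(Theorem \ref{t.main}). Since $r_+(t)\le g(1/t)$, this contains both parts of
Theorem \ref{t.ght}, apart from the constant. The two sides of \eqref{e.main}
are comparable if $g$ is special or if the semigroup is bounded holomorphic
(Corollary \ref{c.exact}). The best one could hope for is that $E$ is
comparable to $r_-$ without any hypothesis. We prove this for contraction
semigroups on Hilbert spaces (Theorem \ref{t.hilbert}), and in Section
\ref{s.exas} we disprove it both for isometric groups on reflexive spaces and
for bounded semigroups on Hilbert spaces.

Section \ref{s.opt} deals with the optimality of $g(1/t)$ when $g(0)=0$ and
$tg(1/t)\to\infty$. For special $g$ this rate is optimal if and only if
$\ran(A)$ is not closed, and the same equivalence holds for precisely those $g$
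with $\liminf_{\xi\searrow0}\abs{g(i\xi)}/g(\xi)>0$ (Theorem \ref{t.opt}).
Finally, for a class of generators that includes the non-zero quasinilpotent
ones, $g(1/t)$ is the exact rate for all $g$ and all large $t$
(Theorem \ref{t.all}).

A similar contrast between Banach and Hilbert spaces is known for the decay of
orbits \cite{BoTo10}. Lower bounds for functions of generators of
quasinilpotent semigroups, at small rather than large times, appear in
\cite{ChEsPa}. The sources of the techniques we use are indicated where they occur.

\subsection{Notation and Conventions}

We write $\C_+$ for the open right halfplane and $\D$ for the open unit disc,
and abbreviate
\[
\Ce_t:=\Ce_t(A),\qquad R(\lambda):=(\lambda-A)^{-1},\qquad
P_t:=(I+tA)^{-1},\qquad\Sigma:=\Sigma(A).
\]
Then $\norm{P_t}\le M$ and $\norm{AP_t}\le2M/t$. The set $\Sigma$ is a closed
subset of $\overline{\C}_+$, and
\begin{equation}\label{e.off}
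\abs{\re\lambda}\norm{R(\lambda)}\le2M\qquad(\lambda\in\C\setminus\Sigma).
\end{equation}
For a group of isometries, $\Sigma=\sigma(A)$. The letter $K$ denotes absolute
constants, and $\varphi\asymp\psi$ means that $\varphi/\psi$ is bounded above and
below by positive constants. We have not tried to optimize constants.

\section{Preliminaries}

\subsection{Functional Calculus}

We recall some facts from \cite[Section 2]{GHT}. Let $\Wip$ be the Banach algebra
of Laplace transforms of bounded measures on $[0,\infty)$, normed by the total
variation of the measure. The Hille--Phillips calculus is a homomorphism
$f\mapsto f(A)$ on $\Wip$ with
\begin{equation}\label{e.hp}
\sup_{\lambda\in\sigma(A)}\abs{f(\lambda)}\le\norm{f(A)}\le M\norm{f}_{\Wip}.
\end{equation}
It extends to Bernstein functions $g$. The operator $g(A)$ is closed, its domain
contains $\dom(A)$, it equals $g(0)I$ on $\ker(A)$, and
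$f(A)g(A)\subseteq g(A)f(A)=(fg)(A)$ for $f\in\Wip$.

\subsection{Bernstein Functions}

These are the functions
\begin{equation}\label{e.bf}
g(z)=a+bz+\int_{0+}^\infty(1-e^{-sz})\,\mu(\ud s)\qquad(\re z\ge0),
\end{equation}
where $a,b\ge0$ and $\mu$ is a positive measure integrating $\min(1,s)$; see
\cite{SSV}. We always assume $g\ne0$. On $[0,\infty)$ the function $g$ is
increasing and concave, hence subadditive, and
\begin{equation}\label{e.conc}
g(\rho')\le\max(1,\rho'/\rho)\,g(\rho)\qquad(\rho>0,\ \rho'\ge0).
\end{equation}
In particular, $r_+(t)\le g(1/t)$. One calls $g$ \emph{special} if $z/g(z)$ is
also a Bernstein function. Examples are $z^\alpha$, $0<\alpha\le1$, and
$(z-1)/\log z$. By \cite[Theorem 2.8]{GHT},
\begin{equation}\label{e.special}
g(\abs z)\le3e\abs{g(z)}\qquad(\re z\ge0)\quad\text{if $g$ is special.}
\end{equation}

\begin{lemma}\label{l.bf}
Let $\lambda=\eta+i\xi\in\overline\C_+$. Then
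\[
g(\eta)\le\re g(\lambda),\qquad\abs{g(\lambda)}\le3g(\abs\lambda),\qquad
\abs{g(i\xi)}\le2\abs{g(\lambda)}.
\]
If $g(\abs\xi)\le c\abs{g(i\xi)}$, then $g(\abs\lambda)\le(1+2c)\abs{g(\lambda)}$.
\end{lemma}

\begin{proof}
The first two estimates follow from \eqref{e.bf} and the inequalities
$\re e^{-w}\le e^{-\re w}$ and
$\abs{1-e^{-w}}\le\min(2,\abs w)\le3(1-e^{-\abs w})$ for $\re w\ge0$. Also by
\eqref{e.bf}, $\abs{g(\lambda)-g(i\xi)}\le g(\eta)\le\abs{g(\lambda)}$, which
gives the third. For the last statement use
$g(\abs\lambda)\le g(\eta)+g(\abs\xi)$.
\end{proof}

The next lemma refines a computation from the proof of the spectral inclusion
theorem in \cite[Theorem 2.2]{GHT}.

\begin{lemma}\label{l.div}
For $\lambda\in\C_+$ one has $g(z)=g(\lambda)+(z-\lambda)h_\lambda(z)$, where
$h_\lambda-b$ is the Laplace transform of an $L^1$-function and
\[
\norm{h_\lambda}_{\Wip}\le\frac{g(\re\lambda)}{\re\lambda}
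\le\frac{\abs{g(\lambda)}}{\re\lambda}.
\]
Moreover, $\norm{g(z)/(1+tz)}_{\Wip}\le4g(1/t)$ for $t>0$, and hence
\begin{equation}\label{e.univ}
\norm{g(A)P_t}\le4M\,g(1/t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e.bf},
\[
h_\lambda(z)=b+\int_{0+}^\infty\int_0^se^{-\lambda(s-v)}e^{-vz}\,\ud v\,\mu(\ud s).
\]
With $\eta=\re\lambda$, Fubini's theorem gives
$\norm{h_\lambda}_{\Wip}\le b+\eta^{-1}\int(1-e^{-\eta s})\,\mu(\ud s)\le g(\eta)/\eta$.
The second statement follows from
\begin{equation}\label{e.quot}
\frac{g(z)}{1+tz}=\frac{g(1/t)}{1+tz}
+\frac1t\,h_{1/t}(z)\Bigl(1-\frac{2}{1+tz}\Bigr).\qedhere
\end{equation}
\end{proof}

\subsection{Ces\`aro and Abel Means}

The close relation between Ces\`aro and Abel rates is classical, cf.\
\cite{BuWe71,Shaw}. We need it in the following form.

\begin{lemma}\label{l.abel}
For $y\in X$ and $t>0$,
\[
\frac1{3M}\norm{P_ty}\le\sup_{s\ge t}\norm{\Ce_sy}\le3M\norm{P_ty}.
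\]
Consequently,
\begin{equation}\label{e.abel}
\frac1{3M}\norm{g(A)P_t}\le E(t)\le3M\norm{g(A)P_t}.
\end{equation}
\end{lemma}

\begin{proof}
The upper bound follows from
$\Ce_s=\bigl(\Ce_s+\frac ts(I-T(s))\bigr)P_t$. For the lower bound combine
\[
P_ty=t^{-2}\int_0^\infty e^{-s/t}s\,\Ce_sy\,\ud s\quad\text{and}\quad
s\,\Ce_s=(s+t)\Ce_{s+t}-tT(s)\Ce_t
\]
to get $\norm{P_ty}\le(2+M)\sup_{s\ge t}\norm{\Ce_sy}$. To obtain
\eqref{e.abel}, take $y=g(A)x$ with $x\in\dom(A)$.
\end{proof}

\begin{prop}\label{p.ubp}
Let $\varphi:(0,\infty)\to(0,\infty)$ be decreasing. Then
$\norm{\Ce_ty}=\rmO(\varphi(t))$ as $t\to\infty$ for every $y\in\ran(g(A))$ if
and only if $E(t)=\rmO(\varphi(t))$. In particular, the rate $g(1/t)$ is optimal
if and only if $\limsup_{t\to\infty}E(t)/g(1/t)>0$.
\end{prop}

\begin{proof}
Sufficiency is clear. For necessity put $G:=g(A)P_1$; we may assume $G\ne0$.
By Lemma \ref{l.abel} and the uniform boundedness principle,
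$\norm{P_tG}=\rmO(\varphi(t))$. Since
$0<\norm{P_1G}\le\norm{(I+tA)P_1}\norm{P_tG}\le3Mt\norm{P_tG}$ for $t\ge1$, also
$1/t=\rmO(\varphi(t))$. Hence $g(A)P_t=P_tG+AP_tG$ has norm
$\rmO(\varphi(t))$, and \eqref{e.abel} applies. For the last statement take
$\varphi(t)=\epsilon(t)g(1/t)$.
\end{proof}

\section{Estimating Rates in Terms of the Pseudospectrum}\label{s.banach}

We first show that an annulus free of $\Sigma$ splits $A$ into a small part and
a large part, with bounds depending only on $M$. The factor $1+\zeta^2$ in the
proof is a device familiar from Newman's Tauberian argument \cite{New80}.

\begin{lemma}\label{l.gap}
Let $0\le4\alpha<\beta\le\infty$, and suppose that $\Sigma$ does not meet the
annulus $\alpha<\abs\lambda<\beta$. Then there are bounded operators $Q$ and $B$,
with ranges in $\dom(A)$ and commuting with the resolvent of $A$, such that
\[
I=Q+AB,\qquad\norm Q\le16M,\qquad\norm{AQ}\le32M\alpha,\qquad
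\norm B\le32M/\beta.
\]
\end{lemma}

\begin{proof}
Let $2\alpha<\rho<\beta/2$ and $\abs{\lambda_0}=\rho$. We claim that
$\norm{R(\lambda_0)}\le16M/\rho$. If $\abs{\re\lambda_0}\ge\rho/8$, this is
\eqref{e.off}. Otherwise put $\zeta:=4(\lambda-i\im\lambda_0)/\rho$. The disc
$\abs\zeta\le1$ contains $\lambda_0$ and lies in
$5\rho/8\le\abs\lambda\le11\rho/8$, so it does not meet $\Sigma$. On its boundary
$\abs{1+\zeta^2}=2\abs{\re\zeta}=8\abs{\re\lambda}/\rho$, whence
$\norm{(1+\zeta^2)R(\lambda)}\le16M/\rho$ by \eqref{e.off}. Since $\zeta$ is real
at $\lambda_0$, the claim follows from the maximum principle.

The operators
\[
Q:=\frac1{2\pi i}\int_{\abs\lambda=\rho}R(\lambda)\,\ud\lambda,\qquad
B:=-\frac1{2\pi i}\int_{\abs\lambda=\rho}R(\lambda)\,\frac{\ud\lambda}{\lambda}
\]
do not depend on $\rho$. From $AR(\lambda)=\lambda R(\lambda)-I$ and the claim we
get $AB=I-Q$ and
\[
\norm Q\le16M,\qquad\norm{AQ}\le16M\rho,\qquad\norm B\le16M/\rho.
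\]
Now let $\rho$ tend to $2\alpha$ and to $\beta/2$, respectively.
\end{proof}

\begin{thm}\label{t.main}
Let $-A$ generate a bounded $C_0$-semigroup on a Banach space, and let $g$ be a
Bernstein function. Then, for all $t>0$,
\[
\tfrac13\,r_-(t)\le\norm{g(A)P_t}\le730M^3\,r_+(t)
\]
and
\[
\frac1{9M}\,r_-(t)\le E(t)\le2190M^4\,r_+(t).
\]
\end{thm}

\begin{proof}
By \eqref{e.abel} it is enough to prove the first line.

We begin with the lower bound. If $\lambda\in\sigma(A)$, then
$\abs{g(\lambda)}/(1+t\abs\lambda)\le\norm{g(A)P_t}$ by \eqref{e.hp}. Let
$\lambda\in\Sigma\setminus\sigma(A)$ and $\delta\in(0,1)$. There is a unit vector
$x\in\dom(A)$ with $\norm{(A-\lambda)x}\le(1+\delta)\re\lambda/(2M)$. By Lemma
\ref{l.div},
\[
\norm{g(A)x}=\norm{g(\lambda)x+h_\lambda(A)(A-\lambda)x}
\ge\frac{1-\delta}2\abs{g(\lambda)}.
\]
On the other hand, $g(A)x=g(A)P_t(I+tA)x$ and
$\norm{(I+tA)x}\le\frac{3+\delta}2(1+t\abs\lambda)$. Letting $\delta\to0$ we obtain
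$\abs{g(\lambda)}/(1+t\abs\lambda)\le3\norm{g(A)P_t}$.

For the upper bound, suppose first that some $\lambda\in\Sigma$ satisfies
$1/4\le t\abs\lambda\le4$. Then \eqref{e.conc} gives
\[
g(1/t)\le\max\bigl(1,(t\abs\lambda)^{-1}\bigr)(1+t\abs\lambda)\,r_+(t)\le5r_+(t),
\]
and \eqref{e.univ} finishes the proof. If there is no such $\lambda$, let
$(\alpha,\beta)$ be the component of
$(0,\infty)\setminus\{\abs\lambda:\lambda\in\Sigma\}$ containing $1/t$. Then
$t\alpha\le1/4$ and $t\beta\ge4$. With $Q$ and $B$ as in Lemma \ref{l.gap} we have
\[
g(A)P_t=g(A)P_tQ+g(A)P_tAB.
\]
If $\alpha>0$, then $\alpha$ is the modulus of a point of $\Sigma$, so
$g(\alpha)\le\frac54r_+(t)$. Since $P_tQ=P_{1/\alpha}(Q+\alpha^{-1}AQ)P_t$,
the estimate \eqref{e.univ} yields
\[
\norm{g(A)P_tQ}\le4Mg(\alpha)\cdot48M\cdot M\le240M^3r_+(t).
\]
If $\alpha=0$, then $AQ=0$ and $g(A)P_tQ=g(0)Q$. Here either $Q=0$, or
$0\in\sigma(A)$ and $g(0)\le r_+(t)$, so the same bound holds.

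If $\beta=\infty$, then $B=0$. If $\beta<\infty$, then $\beta$ is the modulus of
a point of $\Sigma$, so $g(\beta)/(t\beta)\le\frac54r_+(t)$. Since
$P_tAB=P_{1/\beta}\,(AP_t)\,(B+\beta^{-1}AB)$ and $\norm{AB}\le17M$, we obtain
\[
\norm{g(A)P_tAB}\le4Mg(\beta)\cdot\frac{2M}t\cdot\frac{49M}\beta\le490M^3r_+(t).
\]
Adding the two estimates completes the proof.
\end{proof}

\begin{cor}\label{c.exact}
One has $E\asymp r_+\asymp r_-$ on $(0,\infty)$ in each of the following cases.
\begin{enumerate}
\item The function $g$ is special. The constants then depend only on $M$.
\item There is $c$ with $g(\xi)\le c\abs{g(i\xi)}$ for all $\xi>0$. The constants
then depend only on $M$ and $c$.
\item The semigroup is bounded holomorphic. The constants then do not depend
on $g$.
\end{enumerate}
\end{cor}

\begin{proof}
As $r_-\le3r_+$, it suffices to bound $g(\abs\lambda)/\abs{g(\lambda)}$ on
$\Sigma$. In a) this is \eqref{e.special}, and in b) it is Lemma \ref{l.bf}. In
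c), $\lambda R(\lambda)$ is bounded outside a sector $\abs{\arg\lambda}<\theta$
with $\theta<\pi/2$. Hence $\re\lambda\ge\delta\abs\lambda$ on $\Sigma$ for some
$\delta\in(0,1)$, and there
$\abs{g(\lambda)}\ge g(\re\lambda)\ge\delta g(\abs\lambda)$.
\end{proof}

The condition in b) is also necessary for $E\asymp r_+$ to hold with constants
depending only on $M$ and $g$: take $X=\C$, $A=i\xi$ and $t=1/\xi$.

The density argument of \cite[Theorem 3.4]{GHT} now gives a small-$\rmo$
statement with $r_+(t)$ in place of $g(1/t)$.

\begin{cor}
Suppose that the semigroup is mean ergodic, $g(0)=0$ and $tr_+(t)\to\infty$. Then
$\norm{\Ce_ty}=\rmo(r_+(t))$ as $t\to\infty$ for every $y\in\ran(g(A))$.
\end{cor}

\begin{proof}
The operators $r_+(t)^{-1}g(A)\Ce_t$ are uniformly bounded and vanish on
$\ker(A)$. They tend to $0$ on $\ran(A)$, because
$g(A)\Ce_tAx=t^{-1}(I-T(t))g(A)x$. By mean ergodicity, $\ker(A)+\ran(A)$ is dense.
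\end{proof}

\section{Exact Rates on Hilbert Spaces}\label{s.hilbert}

For a general Bernstein function $r_-$ can be much smaller than $r_+$. We show
that for Hilbert space contractions the smaller quantity is the true rate. The
proof uses the construction from Carleson's corona theorem
\cite[Theorem VIII.5.1]{Gar}, which we state together with Carleson's embedding
theorem \cite[Theorem II.3.9]{Gar}.

\begin{thm}[Carleson]\label{t.carl}
There are absolute constants $\epsilon_0\in(0,1/2)$ and $K$ with the following
property. For each holomorphic $\phi:\D\to\D$ there is a smooth
$\psi:\D\to[0,1]$ such that $\psi=0$ where $\abs\phi<\epsilon_0$, $\psi=1$ where
$\abs\phi\ge1/2$, and
\[
\iint_\D\abs{h}^2\,|\bar\partial\psi|\le K\norm h_{H^2}^2\qquad(h\in H^2(\D)).
\]
\end{thm}

Summing over coordinates, we see that the last inequality also holds for Hilbert
space valued $h$. The estimate \eqref{e.theta} below is a form of the relation
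between the resolvent and the characteristic function of a contraction
\cite[Chapter VI]{SzF}. Carleson's construction has been combined with
characteristic functions before, in similarity and basis problems for
contractions with finite defects \cite{BeNi99,Treil}. We need no restriction on
the defects, because we apply it to a scalar function built from $f$.

\begin{prop}\label{p.disc}
Let $V$ be a contraction on a Hilbert space, and let $f$ be a function in the
disc algebra with $f(\D)\subseteq\C\setminus(-\infty,0]$. Let
$\epsilon,\kappa>0$, and suppose that
\[
w\in\overline\D,\ \abs{f(w)}\ge\epsilon\quad\Longrightarrow\quad
w\notin\sigma(V)\ \text{ and }\ (1-\abs w^2)\norm{(w-V)^{-1}}\le\kappa.
\]
Then $\norm{f(V)}\le K(1+\kappa)\epsilon$.
\end{prop}

\begin{proof}
As $q\nearrow1$, $(w-qV)^{-1}\to(w-V)^{-1}$ uniformly on the compact set
$\{\abs f\ge\epsilon\}$, and $f(qV)\to f(V)$ by von Neumann's inequality.
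Replacing $\kappa$ by $\kappa+1$, we may therefore assume that $\norm V<1$.

Put $D:=(I-V^*V)^{1/2}$ and $D_*:=(I-VV^*)^{1/2}$, and fix unit vectors $u,v$.
For $w\in\overline\D\setminus\sigma(V)$ let
\[
x:=(w-V)^{-1}u,\qquad y:=(I-wV^*)^{-1}u,\qquad n:=x+V^*y.
\]
Then $wn=Vx+y$, and from this one reads off
\begin{equation}\label{e.ident}
(I-wV^*)n=D^2x,\quad(w-V)n=D_*^2y,\quad
(1-\abs w^2)\norm n^2=\norm{Dx}^2-\norm{D_*y}^2.
\end{equation}
Suppose that $\abs{f(w)}\ge\epsilon$. If $p=(\bar w-V^*)^{-1}p_0$ with
$\norm{p_0}=1$, then
\[
\norm{D_*p}^2=\norm p^2-\norm{\bar wp-p_0}^2\le(1-\abs w^2)\norm p^2+2\norm p.
\]
Taking adjoints, we get
$(1-\abs w^2)\norm{(w-V)^{-1}D_*}^2\le\kappa^2+2\kappa$. The last two identities
in \eqref{e.ident} now give
\begin{equation}\label{e.theta}
\norm{Dx}\le(1+\kappa)\norm{D_*y}.
\end{equation}
Set
\[
m(w):=\langle n,v\rangle,\quad m_1(w):=\norm{D_*(I-wV^*)^{-1}u},\quad
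m_2(w):=\norm{D(I-\bar wV)^{-1}v}.
\]
By the first identity in \eqref{e.ident}, $\abs{m(w)}\le\norm{Dx}m_2(w)$. Hence,
by \eqref{e.theta} and the third identity,
\begin{equation}\label{e.m}
\abs m\le(1+\kappa)m_1m_2\ \text{ on }\{\abs f\ge\epsilon\},\qquad
\abs m\le m_1m_2\ \text{ on }\partial\D.
\end{equation}
The sums $\sum_{k\ge0}\norm{D_*V^{*k}u}^2$ and $\sum_{k\ge0}\norm{DV^kv}^2$
telescope to $1$. So each of $m_1$, $m_2$ is the pointwise norm of an
$\ell^2$-valued $H^2$-function of norm $1$. (For $m_2$, conjugate the coordinates.)

Let $\chi:=\frac{\epsilon_0}2\sqrt{f/\epsilon}$, so that $\re\chi>0$, and apply
Theorem \ref{t.carl} to $\phi:=\chi/(1+\chi)$. Since
$\abs\chi/(1+\abs\chi)\le\abs\phi\le\abs\chi$, we have $\psi=0$ where
$\abs f<2\epsilon$, and $\psi=1$ where $\abs f\ge L\epsilon$, with
$L:=4/\epsilon_0^2$. In particular, $\psi$ vanishes near $\sigma(V)$. The function
$m(w)-\langle(w-V)^{-1}u,v\rangle$ is holomorphic in $\D$. Thus, for
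$\norm V<\rho<1$, the formulas of Cauchy and Green give
\begin{align*}
\langle f(V)u,v\rangle&=\frac1{2\pi i}\int_{\abs w=\rho}fm\,\ud w\\
&=\frac1{2\pi i}\int_{\abs w=\rho}(1-\psi)fm\,\ud w
+\frac1\pi\iint_{\abs w<\rho}fm\,\bar\partial\psi.
\end{align*}
We have $\abs{(1-\psi)f}\le L\epsilon$, and $\epsilon\le\abs f\le L\epsilon$
wherever $\bar\partial\psi\ne0$. Let $\rho\nearrow1$. By \eqref{e.m}, the
Cauchy--Schwarz inequality and Theorem \ref{t.carl},
\[
\abs{\langle f(V)u,v\rangle}\le L\epsilon
+\frac{L\epsilon(1+\kappa)}\pi\iint_\D m_1m_2\,|\bar\partial\psi|
\le L\epsilon\bigl(1+K(1+\kappa)\bigr).\qedhere
\]
\end{proof}

\begin{thm}\label{t.hilbert}
Let $-A$ generate a $C_0$-semigroup of contractions on a Hilbert space, and let
$g$ be any Bernstein function. Then
\[
\tfrac19\,r_-(t)\le E(t)\le K\,r_-(t)\qquad(t>0).
\]
\end{thm}

\begin{proof}
By Theorem \ref{t.main} and \eqref{e.abel} we only have to show that
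$\norm{g(A)P_t}\le Kr_-(t)$. The Cayley transform $V:=2P_t-I$ is a contraction.
Define
\[
f(w):=\frac{g(\lambda)}{1+t\lambda},\qquad
w=\frac{1-t\lambda}{1+t\lambda},\quad\lambda\in\overline\C_+.
\]
By \eqref{e.quot}, $g(z)/(1+tz)$ is a constant plus the Laplace transform of an
$L^1$-function. It is therefore a limit in $\Wip$, and so a uniform limit, of
polynomials in $(1+tz)^{-1}$. Hence $f$ belongs to the disc algebra and
$f(V)=g(A)P_t$. On $\C_+$ both $g(\lambda)$ and $1+t\lambda$ have positive real
part, so $f(\D)\subseteq\C\setminus(-\infty,0]$.

Let $\epsilon>\sqrt2\,r_-(t)$. Since $1+t\abs\lambda\le\sqrt2\abs{1+t\lambda}$,
we have $\abs{f(w)}\le\sqrt2\,r_-(t)$ for $\lambda\in\Sigma$. So if $w\ne-1$ and
$\abs{f(w)}\ge\epsilon$, then $\lambda\notin\Sigma$. In this case
\[
(w-V)^{-1}=\frac{1+t\lambda}2\,I-\frac{(1+t\lambda)^2}{2t}R(\lambda),\qquad
1-\abs w^2=\frac{4t\re\lambda}{\abs{1+t\lambda}^2},
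\]
and \eqref{e.off} gives $(1-\abs w^2)\norm{(w-V)^{-1}}\le6$. It remains to
consider $w=-1$. If $\Sigma$ is unbounded, then $\abs{f(-1)}<\epsilon$ by
continuity. If $\Sigma$ is bounded, then Lemma \ref{l.gap} with $\beta=\infty$
shows that $A$ is bounded, so $-1\notin\sigma(V)$. Thus Proposition \ref{p.disc}
applies with $\kappa=6$, and we let $\epsilon\searrow\sqrt2\,r_-(t)$.
\end{proof}

\section{Optimality of the Universal Rate}\label{s.opt}

We now ask when the rate $g(1/t)$ of Theorem \ref{t.ght} is optimal.

\begin{lemma}\label{l.closed}
The point $0$ is an accumulation point of $\Sigma$ if and only if $\ran(A)$ is
not closed.
\end{lemma}

\begin{proof}
If $0$ is not an accumulation point, then Lemma \ref{l.gap} with $\alpha=0$ gives
$I=Q+AB$ and $AQ=0$, so $\ran(A)=\ker(Q)$ is closed. Conversely, let $\ran(A)$ be
closed. By the uniform ergodic theorem (\cite{Lin74},
\cite[Theorem V.4.10]{EN}), $R(\lambda)=\lambda^{-1}P+\rmO(1)$ in a punctured
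neighbourhood of $0$. Here $P=\lim_{t\to\infty}P_t$ has norm at most $M$. Hence
$\re\lambda\norm{R(\lambda)}<2M$ for small $\lambda\ne0$.
\end{proof}

Let us put
\[
\gamma(A,g):=\limsup_{\lambda\to0,\ \lambda\in\Sigma\setminus\{0\}}
\frac{\abs{g(\lambda)}}{g(\abs\lambda)},
\]
with $\gamma(A,g):=0$ if $0$ is not an accumulation point of $\Sigma$.

\begin{thm}\label{t.opt}
Let $g$ be a Bernstein function with $g(0)=0$ and $tg(1/t)\to\infty$ as
$t\to\infty$.
\begin{enumerate}
\item If $\ran(A)$ is closed, then $E(t)=\rmO(1/t)$ and the rate $g(1/t)$ is not
optimal.
\item If $\gamma(A,g)>0$, then the rate $g(1/t)$ is optimal. For contraction
semigroups on Hilbert spaces the converse holds.
\item The rate $g(1/t)$ is optimal for every bounded semigroup whose generator
has non-closed range if and only if
\begin{equation}\label{e.nonres}
\liminf_{\xi\searrow0}\frac{\abs{g(i\xi)}}{g(\xi)}>0.
\end{equation}
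\end{enumerate}
In particular, for special $g$ the rate $g(1/t)$ is optimal if and only if
$\ran(A)$ is not closed.
\end{thm}

\begin{proof}
We use the criterion of Proposition \ref{p.ubp}. By \eqref{e.conc},
\begin{equation}\label{e.far}
\frac{g(\abs\lambda)}{1+t\abs\lambda}\le\frac{g(\eta)}{\eta t}=\rmo(g(1/t))
\qquad(\abs\lambda\ge\eta>0).
\end{equation}
Together with Lemma \ref{l.closed} and Theorem \ref{t.main} this proves a).

For b), note that $r_-(1/\abs\lambda)\ge\abs{g(\lambda)}/2$ for
$0\ne\lambda\in\Sigma$. So $\gamma(A,g)>0$ implies
$\limsup r_-(t)/g(1/t)>0$, and Theorem \ref{t.main} gives optimality. Suppose that
$\gamma(A,g)=0$ and $\delta>0$. For small $\eta$, the points $\lambda\in\Sigma$ with
$\abs\lambda<\eta$ contribute at most $\delta g(1/t)$ to $r_-(t)$. The other
points are covered by \eqref{e.far} and Lemma \ref{l.bf}. Hence
\begin{equation}\label{e.small}
\gamma(A,g)=0\quad\Longrightarrow\quad r_-(t)=\rmo(g(1/t)),
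\end{equation}
and the converse in b) follows from Theorem \ref{t.hilbert}.

If \eqref{e.nonres} holds and $\ran(A)$ is not closed, then $\gamma(A,g)>0$ by
Lemmas \ref{l.bf} and \ref{l.closed}. If \eqref{e.nonres} fails, choose
$\xi_n\searrow0$ with $g(i\xi_n)/g(\xi_n)\to0$, and let $A=\diag(i\xi_n)$ on
$\ell^2$. Then $\ran(A)$ is not closed and $\gamma(A,g)=0$. Thus c) follows
from b). Special functions satisfy \eqref{e.nonres} by \eqref{e.special}.
\end{proof}

For many generators no condition on $g$ is needed, and the lower bound holds at
all large times.

\begin{thm}\label{t.all}
Suppose that $0$ is an isolated point of $\sigma(A)$ which is not a simple pole of
the resolvent, or that $0$ lies in a connected subset of $\sigma(A)$ with more
than one point. Then there is $t_0$ such that for every Bernstein function $g$
\[
\frac{g(1/t)}{KM}\le E(t)\le KM\,g(1/t)\qquad(t\ge t_0).
\]
\end{thm}

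\begin{proof}
The upper bound is Theorem \ref{t.ght} a). Let $\Gamma_\rho$ be the boundary of
the square with vertices $\pm\rho\pm i\rho$. We claim that $\Sigma$ meets
$\Gamma_\rho$ for all small $\rho$. Under the second hypothesis this is clear.
Under the first, let $Q$ be the Riesz projection at $0$, and suppose that
$\Sigma\cap\Gamma_\rho=\emptyset$ for arbitrarily small $\rho$. On $\Gamma_\rho$
we have $\abs{\lambda^2+\rho^2}\le3\rho\abs{\re\lambda}$. So, for these $\rho$,
\eqref{e.off} gives
\[
\norm{(A^2+\rho^2)Q}
=\Bigl\|\frac1{2\pi i}\int_{\Gamma_\rho}(\lambda^2+\rho^2)R(\lambda)\,\ud\lambda\Bigr\|
\le8M\rho^2.
\]
Hence $A^2Q=0$ and $T(s)Q=Q-sAQ$. Boundedness forces $AQ=0$, so $0$ is a simple
pole. This contradiction proves the claim.

By Lemma \ref{l.div}, the function $F(z):=g(z/t)/\bigl(g(1/t)(1+z)\bigr)$ is
bounded by $4$ on $\overline\C_+$, and $F(1)=1/2$. By the two-constants theorem,
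the maximum of $\abs F$ on the segment $[i,2i]$ exceeds an absolute constant
$c\in(0,1)$. Thus $\abs{g(\pm i\rho)}\ge c\,g(1/t)$ for some $\rho\in[1/t,2/t]$.
For $t\ge t_0$ pick $\lambda\in\Sigma\cap\Gamma_\rho$. Then $\re\lambda=\rho$ or
$\im\lambda=\pm\rho$, and in both cases $\abs{g(\lambda)}\ge\frac c2g(1/t)$ by
Lemma \ref{l.bf}. As $t\abs\lambda\le3$, we get $r_-(t)\ge\frac c8g(1/t)$, and
Theorem \ref{t.main} applies.
\end{proof}

\section{Examples}\label{s.exas}

The first two subsections compare our results with Theorem \ref{t.ght}. The last
two show that neither hypothesis of Theorem \ref{t.hilbert} can be omitted.

\subsection*{Polynomial Rates}

Let $g(z)=z^\alpha$ with $0<\alpha<1$. The Volterra operator
$Ax(s)=\int_0^sx(v)\,\ud v$ on $L^2(0,1)$ is accretive and quasinilpotent.
Theorem \ref{t.ght} b) does not apply to it, but $E(t)\asymp t^{-\alpha}$ for
large $t$ by Theorem \ref{t.all}.

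Next, consider an isometric group on any Banach space such that $\sigma(A)$
consists of $0$ and the points $i\rho_n$, where $\rho_n=2^{-2^n}$. By Corollary
\ref{c.exact}, $E(t)\asymp t^{-\alpha}$ at the times $t=1/\rho_n$, whereas
$E(t)\asymp t^{-2\alpha/(1+\alpha)}$ at the times $t=\rho_n^{-1-\alpha}$. At the
latter times Theorem \ref{t.ght} a) is improved by a power of $t$.

\subsection*{Logarithmic Rates}

Let $g(z)=\sum_{j\ge1}j^{-2}(1-e^{-2^jz})$, so that $g(1/t)\asymp1/\log t$ for
$t\ge2$. Let $A=\diag(\lambda_n)_{n\ge2}$ on $\ell^2$, where
$\lambda_n=2\pi i\,2^{-n}$. The terms with $j\ge n$ vanish at $\lambda_n$, and so
\[
2(n-1)^{-2}\le\abs{g(\lambda_n)}\le2\pi\sum_{j<n}j^{-2}2^{j-n}\le Kn^{-2}.
\]
Hence $E(t)\asymp(\log t)^{-2}$ for $t\ge2$. In particular, Theorem \ref{t.ght} b)
is false for general Bernstein functions.

\subsection*{An Isometric Group}

The construction below adapts the extremal role of Chebyshev polynomials in
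Markov's inequality on the Hamming cube, cf.\ \cite{EsIv20}.

\begin{thm}\label{t.ex1}
There are a Bernstein function $g$ and an isometric $C_0$-group on a reflexive
space such that
\[
r_-(t)=\rmo(g(1/t))\qquad\text{and}\qquad\limsup_{t\to\infty}E(t)/g(1/t)>0.
\]
Moreover, there is a unitary group with the same set $\Sigma$ for which
$E(t)=\rmo(g(1/t))$.
\end{thm}

\begin{proof}
Fix $m\ge3$ and put $d:=m^2$. Let $Y_m$ be the span of the functions
$e^{ik\cdot\theta}$ on $(\R/2\pi\Z)^d$ with $\sum_j\abs{k_j}\le m$, equipped with
the supremum norm. Let $\tau_j$ be the translation by $\pi$ in the $j$th variable,
and $\Delta:=d^{-1}\sum_j(I-\tau_j)$. The eigenvalues of $\Delta$ lie in $[0,2/m]$.
If $\mathcal T_m$ denotes the Chebyshev polynomial of degree $m$, then
$p(\theta):=\mathcal T_m(d^{-1}\sum_j\cos\theta_j)$ is a unit vector of $Y_m$, and
\[
\norm\Delta\ge(\Delta p)(0)=1-\cos\bigl(2m\arcsin(1/m)\bigr)\ge1-\cos2>4/3.
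\]
Choose $\omega\in\R^d$ with rationally independent coordinates, so small that
$B_m:=\omega\cdot\nabla$ has norm at most $1$ on $Y_m$. The group $e^{-sB_m}$
consists of translations. By Kronecker's theorem there are $s_1,\dots,s_d\ge1$
with $\norm{e^{-s_jB_m}-\tau_j}\le1/m$ and $s_j\abs\lambda\ge1$ for all non-zero
$\lambda\in\sigma(B_m)$. For $g_m(z):=d^{-1}\sum_j(1-e^{-s_jz})$ we have
$\norm{g_m(B_m)-\Delta}\le1/m$, and therefore
\begin{equation}\label{e.block}
\norm{g_m(B_m)}\ge1,\qquad\abs{g_m(\lambda)}\le\frac3m,\quad
g_m(\abs\lambda)\ge\frac12\quad(0\ne\lambda\in\sigma(B_m)).
\end{equation}
Also $1/2\le g_m(1)\le1$.

Let $c_m:=1/m!$, and choose $\delta_m>0$ inductively so that
\[
\delta_m\Bigl(1+\sum_{3\le k<m}c_kg_k'(0)/\delta_k\Bigr)\le c_m/m.
\]
Put $g(z):=\sum_mc_mg_m(z/\delta_m)$, and let $A:=\bigoplus_m\delta_mB_m$ on the
$\ell^2$-sum of the spaces $Y_m$. Then $\Sigma=\sigma(A)=\bigcup_m\delta_m\sigma(B_m)$.
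We have $\sum_{k>m}c_k\le c_m/m$ and $\norm{I-e^{-sB_m}}\le\min(2,s)$. Hence
\[
\norm{g(\delta_mB_m)-c_mg_m(B_m)}\le3c_m/m,
\]
and the same holds with any $z\in\overline\C_+$, $\abs z\le1$, in place of $B_m$.
It follows that $c_m/2\le g(\delta_m)\le2c_m$, so $tg(1/t)\to\infty$. By
\eqref{e.block}, $\abs{g(\lambda)}\le12g(\abs\lambda)/m$ on
$\delta_m\sigma(B_m)$. Thus $\gamma(A,g)=0$, and $r_-(t)=\rmo(g(1/t))$ by
\eqref{e.small}. On the other hand,
\[
\norm{g(A)P_{1/\delta_m}}\ge\frac{\norm{g(\delta_mB_m)}}{\norm{I+B_m}}
\ge\frac{1-3/m}4\,g(\delta_m),
\]
and \eqref{e.abel} gives the second assertion. For the last one, equip each $Y_m$
with the $L^2$-norm and apply Theorem \ref{t.hilbert}.
\end{proof}

Thus, for general $g$ and $X$, the order of $E$ is not determined by $g$ and
$\Sigma$.

\subsection*{A Bounded Semigroup on a Hilbert Space}

Here we use multipliers with respect to a conditional basis, a standard source of
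counterexamples; see \cite[Section 9.1]{Haa06}.

\begin{thm}\label{t.ex2}
There are a Bernstein function $g$ and a bounded $C_0$-semigroup on a Hilbert
space such that $r_-(t)=\rmO(1/t)$ and $tE(t)\to\infty$ as $t\to\infty$.
\end{thm}

\begin{proof}
Let $(e_k)_{k\ge1}$ be a conditional Schauder basis of $\ell^2$. A sequence of
bounded variation defines a bounded multiplier, with norm controlled by its
supremum and its variation. Since the basis is conditional, some sequence
$\theta_k\in\{1,2\}$ defines an unbounded multiplier. Define recursively
\[
L_k:=\sum_{j<k}G_j,\qquad G_k:=2^{k+3}(1+L_k)^2,\qquad
s_1:=1,\qquad s_{k+1}:=4^kG_{k+1}s_k,
\]
and put
\[
g(z):=\sum_{k\ge1}\frac{G_k}{s_k}(1-e^{-s_kz}),\qquad
\lambda_k:=\frac{2\pi i+w_k}{s_k},\qquad w_k:=\frac{\theta_k-2\pi iL_k}{G_k}.
\]
In the series for $s_kg(\lambda_k)$, Taylor's formula shows that the $k$th term is
$\theta_k-2\pi iL_k+\rmO(2^{-k})$ and that the earlier terms add up to
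$2\pi iL_k+\rmO(2^{-k})$. The later terms add up to $\rmO(4^{-k})$. Hence
\begin{equation}\label{e.theta2}
\frac{g(\lambda_k)}{\lambda_k}=\frac{\theta_k}{2\pi i}+\rmO(2^{-k}).
\end{equation}

Let $A_0e_k:=\lambda_ke_k$. Since $\abs{\lambda_{k+1}}\le\frac12\re\lambda_k$, the
operator $A_0$ is bounded, with spectrum $\{0,\lambda_1,\lambda_2,\dots\}$. Given
$s>0$, let $n$ be the first index with $s\abs{\lambda_n}\le1$. Then
$\abs{1-e^{-s\lambda_k}}\le2^{n-k}$ for $k\ge n$, and
$\abs{e^{-s\lambda_k}}\le\exp(-2^{n-1-k})$ for $k\le n-2$. So
$(e^{-sA_0})_{s\ge0}$ is bounded.

Let $D_k$ be the disc $\abs{\lambda-\lambda_k}\le\frac12\re\lambda_k$, and let
$\lambda\in\C_+\setminus\bigcup_kD_k$. The numbers $\re\lambda/(\lambda-\lambda_k)$
are bounded by $3$. They are $\rmO(\abs{\lambda/\lambda_k})$ if
$\abs{\lambda_k}\ge2\abs\lambda$, and they equal
$\re\lambda/\lambda+\rmO(\abs{\lambda_k/\lambda})$ if
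$\abs{\lambda_k}\le\abs\lambda/2$. Their variation is thus bounded uniformly in
$\lambda$, and $\re\lambda\norm{(\lambda-A_0)^{-1}}\le M_0$ for some constant
$M_0$. Let $A$ be the orthogonal sum of $A_0$ and the matrix
$\bigl(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\bigr)$, where $N$ is so large
that $M\ge M_0$. Then all non-zero points of $\Sigma$ near $0$ lie in
$\bigcup_kD_k$.

By Lemma \ref{l.div}, $\abs{g(\lambda)}\le\frac32\abs{g(\lambda_k)}$ on $D_k$. In
view of \eqref{e.theta2}, $g(\lambda)/\lambda$ is bounded on
$\Sigma\setminus\{0\}$, and so $r_-(t)=\rmO(1/t)$. Finally,
$tg(A)P_te_k\to(g(\lambda_k)/\lambda_k)e_k$ as $t\to\infty$. If $tE(t)$ were
bounded along a sequence tending to infinity, then by \eqref{e.abel} the
multiplier $(g(\lambda_k)/\lambda_k)$ would be bounded. By \eqref{e.theta2} the
same would be true of $(\theta_k)$, a contradiction.
\end{proof}

\begin{rem}
Theorem \ref{t.ex2} concerns the exact order of $E$. We leave open whether the
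converse in Theorem \ref{t.opt} b) extends to all bounded semigroups on Hilbert
spaces. By Theorem \ref{t.ex1} it fails on reflexive spaces.
\end{rem}

\appendix

\section{}\label{s.app}

The supremum in the definition of $E$ cannot simply be omitted, since
$\Ce_{2\pi k}(A)=0$ for $A=iI$. We show here that times at which the means are
much smaller than $E$ are rare.

\begin{prop}
Let $t>0$ and $n\in\N$. For all $s\in[t/2,t]$ outside a set of measure at most
$2t/(n+1)$,
\[
\frac{E(t)}{5nM}\le\norm{g(A)\Ce_s}\le27M^3E(t).
\]
\end{prop}

\begin{proof}
From $P_{t/2}=(2I-P_{t/2})P_t$ and \eqref{e.abel} we get $E(t/2)\le27M^3E(t)$,
which is the upper bound. For the lower bound we may assume $E(t)>0$. Choose a
unit vector $x\in\dom(A)$ such that $y:=g(A)x$ satisfies
$\sup_{s\ge t}\norm{\Ce_sy}\ge\frac45E(t)$. The function
\[
F(s):=\sup_{v\ge0}\Bigl\|T(v)\int_0^sT(u)y\,\ud u\Bigr\|\qquad(s\ge0)
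\]
is continuous, vanishes at $0$, and satisfies $\abs{F(s+s')-F(s')}\le F(s)$. Let
$m$ be its maximum on $[0,t]$. Then $F(s)\le2sm/t$ for $s\ge t$, so
$\frac45E(t)\le2m/t$.

Put $Z:=\{s\in[0,t]:F(s)<m/(2n)\}$, and choose $s_j\in[0,t]$ with $F(s_j)=jm/n$
for $j=0,\dots,n$. On $s_j+Z$ we have $\abs{F-jm/n}<m/(2n)$. These $n+1$ subsets
of $[0,2t]$ are therefore disjoint, and $Z$ has measure at most $2t/(n+1)$. For
$s\in(0,t]\setminus Z$,
\[
Mt\norm{\Ce_sy}\ge F(s)\ge\frac m{2n}\ge\frac{tE(t)}{5n}.\qedhere
\]
\end{proof}

\end{document}
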